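\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}[1]{{\mathscr L}^{#1}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Unique Regular Lagrangian Flows]{Non-branching of unique Regular Lagrangian Flows\\ and a pathwise criterion for uniqueness\\ in the continuity equation}
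\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ambrosio, Bianchini, Renzi and Vitillaro \cite{ABRV} proved that the trajectories of a Regular Lagrangian Flow essentially do not branch if the flow is unique among \emph{generalized} flows, that is, if bounded nonnegative solutions of the continuity equation are unique. In Theorem~\ref{thm:nb} we show that uniqueness among ordinary Regular Lagrangian Flows suffices, for any Borel vector field. In Theorem~\ref{thm:weight} we strengthen non-branching to a property equivalent to uniqueness for the continuity equation: for some integrable weight, every point is the origin of at most one characteristic along which the weight is integrable. Finally, in Theorem~\ref{thm:ex} we build in every dimension $d\geq2$ a continuous divergence-free vector field whose flow is invertible, measure-preserving and unique, forward and backward from every time, while bounded nonnegative solutions are not unique. Hence our first hypothesis is strictly weaker than that of \cite{ABRV}, and a question raised there has a negative answer.
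\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We fix $T\in(0,\infty)$ and a Borel vector field $\bb:[0,T]\times\R^d\to\R^d$, and we compare the uniqueness properties of the continuity equation
\begin{equation}\label{eq:CE}
\partial_t\rho_t+\dive(\bb_t\rho_t)=0\qquad\text{in }(0,T)\times\R^d
\end{equation}
with those of the ODE $\dot\gamma(t)=\bb(t,\gamma(t))$, whose absolutely continuous solutions are called characteristics. In the statements involving \eqref{eq:CE} we assume
\begin{equation}\label{eq:growth}
\frac{|\bb|}{1+|x|}\in L^1\bigl((0,T);L^1(\R^d)\bigr)+L^1\bigl((0,T);L^\infty(\R^d)\bigr).
\end{equation}
We denote by $\mathcal R_+$ the class of nonnegative $\rho\in L^\infty((0,T);L^1\cap L^\infty(\R^d))$ which are weakly continuous on $[0,T]$.

\medskip

For the vector fields of DiPerna--Lions \cite{DL} and Ambrosio \cite{Am}, characteristics may fail to be unique for a set of initial points of positive measure \cite{BCD}. What is unique is the Regular Lagrangian Flow (RLF), a selection of characteristics with bounded compression. In fact it is unique among generalized flows (GRLF), in which each initial point carries a probability measure on characteristics. When a GRLF exists, this stronger property is equivalent to uniqueness for \eqref{eq:CE} in $\mathcal R_+$.

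In \cite{ABC,BB} uniqueness for \eqref{eq:CE} is derived from decompositions into essentially disjoint characteristics. The main abstract result of Ambrosio, Bianchini, Renzi and Vitillaro \cite[Theorem~4.3]{ABRV} goes in the opposite direction: if the GRLF exists and is unique then, after a negligible set of initial points is discarded, two trajectories that meet never separate again. Its authors point out that uniqueness of the \emph{generalized} flow is essential to their proof. They ask in \cite[Remark~4.4]{ABRV} whether existence and uniqueness of the RLF alone imply uniqueness in $\mathcal R_+$. This paper has three goals: to weaken the hypothesis of their theorem, to turn its conclusion into an equivalence, and to answer their question.

\medskip

Concerning the first goal, Theorem~\ref{thm:nb} states that a unique RLF does not branch, with no assumption on generalized flows, on \eqref{eq:CE}, or on the growth of $\bb$. Following \cite{BB,ABRV}, we use Kellerer's duality to find a coupling on pairs of branching trajectories, and we switch from one trajectory to the other. The difficulty is that the coupling need not be induced by a map. We prove in Proposition~\ref{prop:graph} that a \emph{symmetric} Borel relation charged by a coupling always contains the graph of a map with bounded compression. Atoms of the conditional measures provide such a graph directly. When there are no atoms, we iterate an approximate purification of the kind introduced in game theory in \cite{AKRRW}.

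\medskip

Concerning the second goal, Theorem~\ref{thm:weight} states that uniqueness in $\mathcal R_+$ holds if and only if there is a nonnegative $g\in L^1((0,T)\times\R^d)$ such that the ODE has classical uniqueness, for \emph{every} initial point, among the curves with $\int_0^Tg(t,\gamma(t))\,dt<\infty$. These curves form a single non-branching family which carries every GRLF. The model case is that of $W^{1,p}$ vector fields with $p>1$, where the maximal function of $|\nabla\bb|$ plays the role of $g$ \cite{CDL}; the theorem says that every field with uniqueness in $\mathcal R_+$ has a substitute for it. The proof uses Fuglede's exceptional families \cite{Fu} and the duality between modulus and plans \cite{ADS,HKMM}. For Eulerian characterizations of uniqueness we refer to \cite{BC,GKPZ}.

\medskip

Concerning the third goal, recall that in the classical counterexamples the failure of uniqueness for \eqref{eq:CE} is visible on flows: there are several in \cite{DL}, and there is none for the field of \cite{De} (see \cite[Remark~3.4]{ABRV}, and \cite{Pa,Pi} for related results). In \cite{BG} the flow is unique, but the additional solutions are signed singular measures. Theorem~\ref{thm:ex} provides, for every $d\geq 2$, a continuous, compactly supported, divergence-free field for which uniqueness in $\mathcal R_+$ fails, although its RLF preserves $\Leb d$, has disjoint trajectories and is unique in both time directions from every initial time. The flow remains unique if the $L^\infty$ bound on the compression is relaxed to an $L^q$ bound with $q>1$, an axiomatization suggested in \cite[Remark~3.6]{ABRV}. If $d\geq3$, it remains unique even if the bound is relaxed to mere absolute continuity.

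\section{Preliminary definitions and results}

We write $\ev_t(\gamma)=\gamma(t)$, $f_\#\mu$ for the push forward and $\mu\res E$ for the restriction of a measure. Two curves are called disjoint if their graphs in space-time are disjoint.

\begin{definition}[RLF and GRLF]
A Borel map $\R^d\ni x\mapsto\XX(\cdot,x)\in C([0,T];\R^d)$ is a RLF if $\XX(\cdot,x)$ is a characteristic starting at $x$ for a.e.\ $x$, and $\XX(t,\cdot)_\#\Leb d\leq C\Leb d$ for some $C$ and all $t$. We identify RLF's which agree for a.e.\ $x$.

A nonnegative measure $\eta$ on $C([0,T];\R^d)$ has \emph{bounded compression} if $(\ev_t)_\#\eta\leq C\Leb d$ for some $C$ and all $t$. If it is also concentrated on characteristics, we call it a GRLF when $(\ev_0)_\#\eta=\Leb d$, and a \emph{regular plan} when it is finite.
\end{definition}

\begin{definition}[Forward nonbranching]
A family $\Gamma\subseteq C([0,T];\R^d)$ is forward nonbranching if, whenever $\gamma,\tilde\gamma\in\Gamma$ agree at a time $t\in[0,T]$, they agree on $[t,T]$.
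\end{definition}

In \cite{ABRV} only $t>0$ is considered, which makes no difference for curves with distinct initial points. We record the result which we are going to improve.

\begin{theorem}[{\cite[Theorem~4.3 and Corollary~4.5]{ABRV}}]\label{thm:ABRV}
Assume \eqref{eq:growth} and that a GRLF exists. It is unique if and only if solutions of \eqref{eq:CE} in $\mathcal R_+$ are determined by their initial datum. In this case it is induced by a unique RLF $\XX$, and $\{\XX(\cdot,x)\}_{x\notin\mathcal N}$ is forward nonbranching for some negligible set $\mathcal N$.
\end{theorem}

Under \eqref{eq:growth}, the densities of the time marginals of a regular plan form a solution of \eqref{eq:CE} in $\mathcal R_+$. The converse is a particular case of the next result, see \cite[Theorem~3.4]{AC}.

\begin{theorem}[Superposition principle]\label{thm:sup}
Let $\rho\in L^\infty((0,T);L^1(\R^d))$ be a nonnegative weakly continuous solution of \eqref{eq:CE} such that $\rho|\bb|/(1+|x|)\in L^1((0,T)\times\R^d)$. Then there is a finite measure $\eta$, concentrated on characteristics, with $(\ev_t)_\#\eta=\rho_t\Leb d$ for all $t\in[0,T]$.
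\end{theorem}

We need Kellerer's duality \cite{Ke} (see also \cite[Theorem~2.12]{ABRV}) only in the following form.

\begin{theorem}[Kellerer]\label{thm:Ke}
Let $C\subseteq\R^d\times\R^d$ be a Borel set. If $\Sigma(C)=0$ for every probability measure $\Sigma$ whose two marginals are the standard Gaussian, then $C\subseteq(\mathcal N\times\R^d)\cup(\R^d\times\mathcal N)$ for some $\Leb d$-negligible Borel set $\mathcal N$.
\end{theorem}

\section{Uniqueness of the RLF implies nonbranching}

\begin{theorem}\label{thm:nb}
Let $\bb$ be a Borel vector field which has exactly one RLF $\XX$. Then there is a $\Leb d$-negligible Borel set $\mathcal N$ such that $\{\XX(\cdot,x)\}_{x\notin\mathcal N}$ is forward nonbranching. If $\XX(T,\cdot)$ is injective outside a negligible set, $\mathcal N$ can be chosen so that these curves are pairwise disjoint.
\end{theorem}

For a finite measure $\Sigma$ on $\R^d\times\R^d$ with marginals $\mu$, $\nu$, we write its two disintegrations as
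$$
\Sigma=\int\delta_x\otimes\Sigma_x\,d\mu(x)=\int\Sigma^y\otimes\delta_y\,d\nu(y),
$$
and we call $\Sigma$ \emph{diffuse} if $\Sigma^y$ has no atoms for $\nu$-a.e.\ $y$. The next lemma is a variant of the approximate purification of \cite{AKRRW}. We give a proof, in a form which can be iterated.

\begin{lemma}\label{lem:pur}
Let $\Sigma$ be diffuse and compactly supported, with marginals $\mu,\nu$, and let $\eps>0$. There is a diffuse $\tilde\Sigma\ll\Sigma$ with marginals $\mu,\tilde\nu$ such that $|\tilde\nu-\nu|(\R^d)\leq\eps$ and the support of $\tilde\Sigma_x$ has diameter at most $\eps$ for $\mu$-a.e.\ $x$.
\end{lemma}

\begin{proof}
Partition the support of $\nu$ into finitely many Borel sets $Q_j$ of diameter at most $\eps$. Split $[0,1)$ into consecutive half-open intervals $I_j(x)$ of length $\Sigma_x(Q_j)$. Put $p(x,y)=\Sigma_x(Q_j)$ for $y\in Q_j$, so that $p>0$ $\Sigma$-a.e. To the half-open dyadic cubes $P$ of side $2^{-k}$ attach independent random variables $U_P$, uniform in $[0,1)$. Where $p>0$, define
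$$
W(x,y)=\frac{\uno_{I_j(x)}(U_P)}{p(x,y)}\qquad x\in P,\ y\in Q_j,
$$
and let $\tilde\Sigma=W\Sigma$. For every realization and $\mu$-a.e.\ $x$, the measure $W(x,\cdot)\Sigma_x$ is a probability concentrated on a single $Q_j$. So the first marginal of $\tilde\Sigma$ is $\mu$ and the condition on the diameters holds. The second marginal is $\tilde\nu=\overline W\nu$, with $\overline W(y)=\int W(x,y)\,d\Sigma^y(x)$. Moreover $\tilde\Sigma^y\ll\Sigma^y$ for $\tilde\nu$-a.e.\ $y$, hence $\tilde\Sigma$ is diffuse.

We have $\mathbb E\,W=1$ $\Sigma$-a.e. For $\delta\in(0,1)$ write
$$
\overline W(y)-1=\int_{\{p(\cdot,y)<\delta\}}(W-1)\,d\Sigma^y+\sum_P\int_{P\cap\{p(\cdot,y)\geq\delta\}}(W-1)\,d\Sigma^y .
$$
The terms of the sum are independent, centered and bounded by $\Sigma^y(P)/\delta$. Therefore
$$
\mathbb E\,|\tilde\nu-\nu|(\R^d)\leq2\Sigma(\{p<\delta\})+\frac1\delta\int\Bigl(\sum_P\Sigma^y(P)^2\Bigr)^{1/2}d\nu(y).
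$$
As $k\to\infty$, $\sum_P\Sigma^y(P)^2$ decreases to the $\Sigma^y\otimes\Sigma^y$-measure of the diagonal, which is $0$. Choosing first $\delta$ and then $k$, the right hand side is less than $\eps$, and some realization has all the required properties.
\end{proof}

\begin{proposition}[Graphs in symmetric relations]\label{prop:graph}
Let $C\subseteq\R^d\times\R^d$ be a symmetric Borel set. Then one of the following holds:
\begin{itemize}
\item[(a)] $C\subseteq(\mathcal N\times\R^d)\cup(\R^d\times\mathcal N)$ for a $\Leb d$-negligible Borel set $\mathcal N$;
\item[(b)] $C$ contains the graph of a Borel map $f:F\to\R^d$, where $F$ is a Borel set with $\Leb d(F)>0$ and $f_\#(\Leb d\res F)\leq M\Leb d$ for some $M<\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that (a) fails. By Theorem~\ref{thm:Ke} and inner regularity, there is a finite measure $\Sigma\neq0$ whose support is a compact subset of $C$ and whose marginals $\mu,\nu$ are absolutely continuous. We claim that there are a finite measure $\theta\neq0$ and a Borel map $f$ such that
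\begin{equation}\label{eq:claim}
\theta\ll\Leb d,\qquad f_\#\theta\ll\Leb d,\qquad (x,f(x))\in C\quad\text{for $\theta$-a.e.\ $x$.}
\end{equation}

If $\Sigma$ is not diffuse, the Borel set $\{(x,y)\in C:\Sigma^y(\{x\})>0\}$ has positive $\Sigma$-measure, and its section at each $y$ is countable. By the Lusin--Novikov theorem it is a countable union of sets $\{(f(y),y):y\in F\}$, with $f$ and $F$ Borel. Restrict $\Sigma$ to one of them having positive measure, and let $\theta$ be the second marginal of the restriction. Then $\theta\leq\nu$ and $f_\#\theta\leq\mu$, and \eqref{eq:claim} follows from the symmetry of $C$.

If $\Sigma$ is diffuse, let $\Sigma_0=\Sigma$ and obtain $\Sigma_n$ from $\Sigma_{n-1}$ by Lemma~\ref{lem:pur} with $\eps=2^{-n}$. For $\mu$-a.e.\ $x$ the supports of $(\Sigma_n)_x$ are nonempty, compact and nested, and they shrink to a point $f(x)$ with $(x,f(x))\in C$. The map $f$ is Borel, being the limit of the barycenters. Since $|y-f(x)|\leq2^{-n}$ $\Sigma_n$-a.e.\ for $n\geq1$, the second marginals $\nu_n$ converge weakly to $f_\#\mu$. They also form a Cauchy sequence in total variation, and $\nu_n\ll\nu$. Hence $f_\#\mu\ll\nu$, and \eqref{eq:claim} holds with $\theta=\mu$.

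Finally, let $\alpha$ and $\alpha'$ be Borel densities of $\theta$ and $f_\#\theta$. For $k$ large the set
$$
F=\{x:\ (x,f(x))\in C,\ \alpha(x)\geq1/k,\ \alpha'(f(x))\leq k\}
$$
has positive measure, and $f_\#(\Leb d\res F)\leq k^2\Leb d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nb}]
Let $E$ be a Borel set of full measure on which $\XX(\cdot,x)$ is a characteristic starting at $x$. Let $C$ consist of the pairs $(x,y)\in E\times E$ such that $\XX(t,x)=\XX(t,y)$ and $\XX(s,x)\neq\XX(s,y)$ for some $t\leq s$. This set is symmetric. It is Borel, because the pairs of curves which meet and are at distance at least $1/n$ at some later time form a closed set. It suffices to exclude alternative (b) of Proposition~\ref{prop:graph}.

Suppose that (b) holds, and for $x\in F$ let $\tau(x)$ be the first time at which $\XX(\cdot,x)$ and $\XX(\cdot,f(x))$ meet. The first meeting time is a lower semicontinuous function of the pair of curves, so $\tau$ is Borel. Define
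$$
\YY(t,x)=\begin{cases}\XX(t,f(x))&\text{if $x\in F$ and $t\geq\tau(x)$,}\\ \XX(t,x)&\text{otherwise.}\end{cases}
$$
For $x\in E$ this is a characteristic starting at $x$, and
$$
\YY(t,\cdot)_\#\Leb d\leq\XX(t,\cdot)_\#\bigl(\Leb d+f_\#(\Leb d\res F)\bigr)\leq(1+M)\,\XX(t,\cdot)_\#\Leb d .
$$
So $\YY$ is a RLF. By the definition of $C$ we have $\YY(\cdot,x)\neq\XX(\cdot,x)$ for all $x\in F$, against uniqueness. The last assertion follows because two curves of a forward nonbranching family which meet agree at time $T$.
\end{proof}

\section{A pathwise characterization of forward uniqueness}

A \emph{weight} is an integrable Borel function $g:[0,T]\times\R^d\to[0,\infty]$. We set
$$
A_g(\gamma)=\int_0^Tg(t,\gamma(t))\,dt,\qquad
\Gamma_g=\{\gamma:\ \gamma\text{ is a characteristic on $[0,T]$ and }A_g(\gamma)<\infty\}.
$$
If $\eta$ has bounded compression, then $\int A_g\,d\eta\leq C\|g\|_1$. Thus all regular plans and all GRLF's are concentrated on $\Gamma_g$, and condition (c) below contains the nonbranching statement of Theorem~\ref{thm:ABRV}. No flow is assumed to exist.

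\begin{theorem}\label{thm:weight}
Under assumption \eqref{eq:growth}, the following are equivalent:
\begin{itemize}
\item[(a)] solutions of \eqref{eq:CE} in $\mathcal R_+$ are determined by their initial datum;
\item[(b)] for some weight $g$, every $x\in\R^d$ is the initial point of at most one curve of $\Gamma_g$;
\item[(c)] for some weight $g$, the family $\Gamma_g$ is forward nonbranching.
\end{itemize}
\end{theorem}

As in \cite{Fu}, we call a family of curves \emph{exceptional} if $A_g=\infty$ on it for some weight $g$. By summing weights one sees that countable unions of exceptional families are exceptional, and that a family is exceptional if $A_g\geq1$ on it for weights $g$ with arbitrarily small $L^1$ norm. The next lemma is an instance of the duality between $1$-modulus and plans for compact families, see \cite[Theorem~6.3]{HKMM}.

\begin{lemma}\label{lem:dual}
A compact set $\Lambda\subseteq C([0,T];\R^d)$ which carries no probability measure with bounded compression is exceptional.
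\end{lemma}

\begin{proof}
Let $\Lambda\neq\emptyset$ and $\eps>0$, and let $Q=[0,T]\times\overline B_R$ contain the graphs of the curves of $\Lambda$. As $\eta$ varies among probabilities on $\Lambda$, the measures $\int_0^T\delta_t\otimes(\ev_t)_\#\eta\,dt$ form a convex weakly$^*$ compact subset of $C(Q)^*$. It is disjoint from the convex weakly$^*$ closed set $\mathcal D$ of signed measures $\mu\leq\eps^{-1}\Leb{1+d}\res Q$. Indeed, otherwise some $\eta$ would satisfy $(\ev_t)_\#\eta\leq\eps^{-1}\Leb d$ for a.e.\ $t$, hence for all $t$ by continuity. The Hahn--Banach theorem gives $g\in C(Q)$ with
$$
\sup_{\mu\in\mathcal D}\int g\,d\mu<\min_{\gamma\in\Lambda}A_g(\gamma).
$$
Since $\mathcal D$ contains all nonpositive measures, $g\geq0$, and the supremum is $\eps^{-1}\|g\|_1$. We divide $g$ by the minimum and extend it by $0$, obtaining $A_g\geq1$ on $\Lambda$ and $\|g\|_1<\eps$.
\end{proof}

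\begin{proof}[Proof of Theorem~\ref{thm:weight}]
Clearly (c) implies (b). Conversely, if $\gamma,\tilde\gamma\in\Gamma_g$ meet at time $t$, the curve equal to $\gamma$ on $[0,t]$ and to $\tilde\gamma$ on $[t,T]$ belongs to $\Gamma_g$, so under (b) it is $\gamma$. Also, (b) implies that a regular plan is determined by its initial marginal, and (a) follows from Theorem~\ref{thm:sup}. We now assume (a) and prove (b).

\smallskip\noindent\emph{Step 1: all regular plans live on one graph.} We first repeat the argument of \cite{Am} showing that the conditional measures $\eta_x$ of a regular plan $\eta$, given $\gamma(0)=x$, are Dirac masses. If not, there are a rational $t$, an open set $E$ and $\delta>0$ such that
$$
F=\{x:\ \delta\leq\eta_x(\{\gamma(t)\in E\})\leq1-\delta\}
$$
has positive $(\ev_0)_\#\eta$-measure. Condition $\eta_x$ either on $\{\gamma(t)\in E\}$ or on its complement, and integrate over $F$ with respect to $(\ev_0)_\#\eta$. We obtain two regular plans, bounded by $\eta/\delta$, whose marginals agree at time $0$ and differ at time $t$. This contradicts (a).

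Let $D_\eta$ be the set where the density of $(\ev_0)_\#\eta$ is positive. A countable sum of regular plans, with sufficiently small positive coefficients, is a regular plan. So some regular plan $\bar\eta$ maximizes the Gaussian measure of $D=D_{\bar\eta}$. Write $\bar\eta_x=\delta_{\XX(\cdot,x)}$ for a.e.\ $x\in D$, with $\XX$ Borel on $D$. By considering $\eta+\bar\eta$, we see that every regular plan $\eta$ is concentrated on
$$
\mathcal G=\{\gamma:\ \gamma(0)\in D,\ \gamma=\XX(\cdot,\gamma(0))\}.
$$
It suffices to prove that the characteristics outside $\mathcal G$ form an exceptional family.

\smallskip\noindent\emph{Step 2: compact families.} Choose bounded continuous fields $\bb^k$ with $\|\bb-\bb^k\|_{L^1((0,T)\times B_k)}\leq4^{-k}$, and consider the weight $g_0=\sum_k2^k|\bb-\bb^k|\uno_{\{|x|\leq k\}}$. Let $\Lambda_n$ be the set of continuous curves with $\|\gamma\|_\infty\leq n$ and
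$$
\Bigl|\gamma(t)-\gamma(0)-\int_0^t\bb^k(s,\gamma(s))\,ds\Bigr|\leq n2^{-k}\qquad\text{for all $t\in[0,T]$, $k\geq n$.}
$$
It is closed, bounded and equicontinuous, hence compact. For $k\geq\|\gamma\|_\infty$ one has $\int_0^T|\bb-\bb^k|(t,\gamma(t))\,dt\leq2^{-k}A_{g_0}(\gamma)$. Therefore a curve with $A_{g_0}(\gamma)<\infty$ is a characteristic if and only if it belongs to some $\Lambda_n$. In particular, a probability on $\Lambda_n$ with bounded compression is a regular plan. As $\{A_{g_0}=\infty\}$ is exceptional, it remains to show that each $\Lambda_n\setminus\mathcal G$ is exceptional.

\smallskip\noindent\emph{Step 3: conclusion.} By Lusin's theorem, $\R^d$ is the union of a negligible set $\mathcal N$ and of countably many compact sets $K_j$ such that either $K_j\cap D=\emptyset$, or $K_j\subseteq D$ and $x\mapsto\XX(\cdot,x)$ is continuous on $K_j$. In both cases $\{\gamma\in\Lambda_n\setminus\mathcal G:\gamma(0)\in K_j\}$ is relatively open in a compact set, so it is a countable union of compact sets. Each of them is exceptional by Steps~1, 2 and Lemma~\ref{lem:dual}.

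To treat $\{\gamma\in\Lambda_n:\gamma(0)\in\mathcal N\}$, cover $\mathcal N$ by balls $B_{r_j}(x_j)$ with $\sum_jr_j^d\leq\eps$. By equicontinuity there are $\delta_j\in(0,T)$ such that $|\gamma(t)-\gamma(0)|\leq r_j$ for $t\leq\delta_j$ and $\gamma\in\Lambda_n$. The weight $g=\sum_j\delta_j^{-1}\uno_{[0,\delta_j]\times B_{2r_j}(x_j)}$ has norm at most $C_d\eps$, and $A_g\geq1$ on this family. So it is exceptional too.
\end{proof}

\begin{remark}[Two consequences]
If (a) also holds for the reversed field $-\bb_{T-t}$, we add the two weights and obtain that the curves of $\Gamma_g$ are pairwise disjoint.

Moreover, uniqueness in $\mathcal R_+$ always extends to some unbounded densities. Enlarge $g$ so that it dominates the $L^1(L^1)$ part in \eqref{eq:growth}. Choose a convex superlinear $G\geq0$, vanishing on $[0,1]$, with $G(g)\in L^1$. Its conjugate $G^*$ is finite on $[0,\infty)$ and $\rho g\leq G(g)+G^*(\rho)$. By Theorem~\ref{thm:sup} and (b), uniqueness then holds among nonnegative weakly continuous $\rho\in L^\infty((0,T);L^1)$ with $G^*(\rho)\in L^1((0,T)\times\R^d)$.
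\end{remark}

\section{Uniqueness of the RLF does not imply well posedness}

In this section $T=1$. We compare the flow with the following wide class of competitors.

\begin{definition}[Nonsingular selections]
Let $0\leq t_1<t_2\leq1$, $t_0\in[t_1,t_2]$, and let $F\subseteq\R^d$ be Borel. A nonsingular selection is a Borel family $\YY(\cdot,x)$, $x\in F$, of characteristics on $[t_1,t_2]$ such that $\YY(t_0,x)=x$ and
$$
\YY(t,\cdot)_\#(\Leb d\res F)=\rho_t\Leb d\qquad\text{for a.e.\ }t\in[t_1,t_2]
$$
for some Borel function $\rho$, called its density.
\end{definition}

\begin{theorem}\label{thm:ex}
Let $d\geq2$ and let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\Phi(r)/r\to\infty$ as $r\to\infty$. There is a divergence-free $\bb\in C_c([0,1]\times\R^d;\R^d)$ with these properties:
\begin{itemize}
\item[(i)] $\bb$ has a RLF $\XX$ with $\XX(t,\cdot)_\#\Leb d=\Leb d$ for all $t$, and the curves $\{\XX(\cdot,x)\}_{x\notin\mathcal N}$ are pairwise disjoint for some negligible set $\mathcal N$;
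\item[(ii)] if $\YY$ is a nonsingular selection with $\Phi(\rho)\in L^1_{\rm loc}([t_1,t_2]\times\R^d)$, then $\YY(\cdot,x)$ is the restriction of one of these curves for a.e.\ $x\in F$;
\item[(iii)] \eqref{eq:CE} has two distinct solutions in $\mathcal R_+$, both equal at $t=0$ and at $t=1$ to the same function of class $C^\infty_c$.
\end{itemize}
If $d\geq3$, $\bb$ can be chosen so that the conclusion of {\rm(ii)} holds for all nonsingular selections.
\end{theorem}

By (ii) the RLF is unique, forward and backward from any time, while by (iii) and Theorem~\ref{thm:ABRV} the GRLF is not. The choice $\Phi(r)=r\log(1+r)$ covers all $L^q$ bounds, $q>1$, at once.

The idea is to place countably many point masses on a line, each oscillating in its own interval, so that any two are separated by infinitely many lighter ones. Mass can be passed along the line if it is split into small portions. A deterministic selection cannot split mass, so it overloads the light points. We first show how such a singular picture is realized by an incompressible field.

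\subsection{From measure-valued solutions to incompressible fields}

Let $k=d-1$ and $v\in C_c([0,1]\times\R^k;\R^k)$. By a \emph{solution for $v$} we mean a weakly continuous family $(\nu_t)_{t\in[0,1]}$ of finite signed measures, supported in a fixed compact set, with $\partial_t\nu_t+\dive(v\nu_t)=0$. For all $\zeta\in C^1([0,1]\times\R^k)$ it satisfies
\begin{equation}\label{eq:test}
\frac d{dt}\int\zeta\,d\nu_t=\int(\partial_t\zeta+v\cdot\nabla\zeta)\,d\nu_t .
\end{equation}
Let $K\subset[0,1]$ be the ternary Cantor set and $\lambda$ the Cantor probability measure.

We are going to place copies of $v$ on the leaves of a moving foliation, along which $\Leb d$ has prescribed singular conditional measures. Foliations with atomic conditional measures go back to Katok (see \cite{Mi}), and singular conditional measures are also the source of nonuniqueness in \cite{ABC}. Step~1 below is an instance of the principle that rough functions can have regular occupation densities, see \cite{GH}.

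\begin{proposition}[Lifting]\label{prop:lift}
Let $\mu_t\geq0$ be a solution for $v$. There are a divergence-free $\bb\in C_c([0,1]\times\R^d;\R^d)$ and homeomorphisms $\Xi_t$ from $\R^k\times K$ onto closed sets $E_t\subset\R^d$, jointly continuous in all variables, such that:
\begin{itemize}
\item[(a)] on any time interval, the characteristics of $\bb$ which lie in $E_t$ at some time $t$ are exactly the curves $\Xi_t(\xi(t),w)$, with $w\in K$ and $\xi$ a characteristic of $v$;
\item[(b)] $(\Xi_t)_\#(\mu_t\otimes\lambda)=\Leb d\res E_t$ for all $t$;
\item[(c)] if $x\notin E_t$, all characteristics through $(t,x)$ are restrictions of a single one, defined on $[0,1]$, and the flow of these curves carries $\Leb d\res E_0^c$ to $\Leb d\res E_t^c$;
\item[(d)] if $\nu_t$ is a solution for $v$ with $|\nu_t|\leq c\mu_t$, then $(\Xi_t)_\#(\nu_t\otimes\lambda)=u_t\Leb d$, where $|u|\leq c$ and $u$ solves \eqref{eq:CE}.
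\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: a rough shift.} Write $w\in K$ as $\sum_j2e_j3^{-j}$, so that under $\lambda$ the digits $e_j\in\{0,1\}$ are independent and uniform. Group them in consecutive blocks of length $4k$, read the $n$-th block as four vectors $e_{n,1},\dots,e_{n,4}\in\{0,1\}^k$, and define the continuous map
$$
\sigma:K\to\R^k,\qquad\sigma(w)=\sum_{n\geq1}2^{-n}(e_{n,1}+\dots+e_{n,4}).
$$
Let $B\in C^2_c(\R^k)$ be the fourfold convolution of $\uno_{[0,1]^k}$. If $Q\subseteq K$ is a cylinder of order $n$, obtained by fixing the first $n$ blocks, the density of $\sigma_\#(\lambda\res Q)$ is a translate of $2^{-3kn}B(2^n\,\cdot)$. Its $C^2$ norm is at most $C2^{-n}$.

If $A\subseteq\R$ is an interval, $A\cap K$ is, up to two points, the disjoint union of the maximal cylinders it contains. There are at most $2^{4k+1}$ of them of each order $n$, and none unless $2^{-4kn}\leq\lambda(A)$. So $\sigma_\#(\lambda\res A)$ has a density with $C^2$ norm at most $C\lambda(A)^{1/(4k)}$. Let $L(\cdot,w)$ be this density for $A=(-\infty,w]$. Then $w\mapsto L(\cdot,w)$ is nondecreasing, continuous from $\R$ to $C^2(\R^k)$, and locally constant outside $K$. The supports lie in $[0,4]^k$.

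\smallskip\noindent\emph{Step 2: the leaves.} Put $V(t,s,w)=v(t,s-\sigma(w))$ for $w\in K$. By Whitney's extension theorem and a cutoff, we extend $V$ to a continuous compactly supported map $[0,1]\times\R^k\times\R\to\R^k$ which is smooth on $\{w\notin K\}$ and vanishes for $|w|\geq2$. For $w\notin K$ let $r(\cdot,\cdot,w)>0$ solve
$$
\partial_tr+\dive_s(rV)=0,\qquad r(0,s,w)=\alpha(w).
$$
Here $\alpha:\R\setminus K\to(0,1]$ is continuous, equal to $1$ for $|w|\geq2$, and so small near $K$ that $r$ and $rV$ are bounded together with their derivatives in $(t,s)$ up to order two. This choice is possible because the equation is linear and, for the initial datum $1$, these bounds hold locally uniformly in $w\notin K$. Define
\begin{align*}
h(t,s,w)&=w+\int_{-\infty}^w(r(t,s,w')-1)\,dw'+\int L(s-y,w)\,d\mu_t(y),\\
q(t,s,w)&=\int_{-\infty}^w(rV)(t,s,w')\,dw'+\int L(s-y,w)v(t,y)\,d\mu_t(y).
\end{align*}
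The functions $h-w$ and $q$, and their derivatives in $s$ up to order two, are bounded and continuous in $(t,s,w)$. By \eqref{eq:test}, $\partial_th=-\dive_sq$. Since $h$ is strictly increasing in $w$, the maps $\Psi_t(s,w)=(s,h(t,s,w))$ define a homeomorphism $(t,s,w)\mapsto(t,\Psi_t(s,w))$ of $[0,1]\times\R^d$. We define a bounded continuous field $\bb$ and the maps $\Xi_t$ by
$$
\bb(t,\Psi_t(s,w))=\bigl(V,\ \partial_th+V\cdot\nabla_sh\bigr)(t,s,w),\qquad\Xi_t(y,w)=\Psi_t(y+\sigma(w),w).
$$
Thus $E_t=\Psi_t(\R^k\times K)$.

\smallskip\noindent\emph{Step 3: proof of {\rm(a), (b), (c)}.} If $w$ is constant and $\dot s=V(t,s,w)$, then $\Psi_t(s(t),w)$ is a characteristic by the chain rule. Conversely, write a characteristic as $\Psi_t(s(t),w(t))$. Then $w$ is continuous and $\dot s=V(t,s,w)$. On $\{w\notin K\}$ the function $h$ is $C^1$ in all variables, with $\partial_wh=r>0$. So on the open set $\{t:w(t)\notin K\}$ the function $w$ is $C^1$, and the last component of the ODE reads $r\dot w=0$. Hence, if $w$ takes a value outside $K$, the corresponding level set is open and closed, and $w$ is constant. Otherwise $w$ is constant because $K$ is totally disconnected. This proves (a) and, since $V$ is smooth for $w\notin K$, the first part of (c).

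Let $\mathfrak m_t$ be the sum of $r(t,\cdot,\cdot)\Leb d$ and of the image of $\mu_t\otimes\lambda$ under $(y,w)\mapsto(y+\sigma(w),w)$. For a Borel set $A\subseteq\R^k$ and $w<w'$, the definition of $L$ gives
$$
\mathfrak m_t(A\times(w,w'])=\int_A\bigl(h(t,s,w')-h(t,s,w)\bigr)\,ds=\Leb d\bigl(\Psi_t(A\times(w,w'])\bigr).
$$
So $(\Psi_t)_\#\mathfrak m_t=\Leb d$. As $\Leb1(K)=0$, restricting this identity to $\{w\in K\}$ gives (b). Restricting it to $\{w\notin K\}$ and using the equation for $r$ completes the proof of (c).

\smallskip\noindent\emph{Step 4: compact support.} The field $\bb$ vanishes where $|s|$ is large and where $w\leq-2$. Where $w\geq2$ it equals $(0,-\dive_s\bar q)$, with $\bar q(t,s)=q(t,s,2)$. Take $\chi\in C^\infty(\R)$ equal to $1$ on $(-\infty,1+\sup h(\cdot,\cdot,3)]$ and to $0$ near $+\infty$. For $x=(s,x_d)$ put
$$
\bb'(t,x)=\bigl(\chi'(x_d)\bar q(t,s),\ -\chi(x_d)\dive_s\bar q(t,s)\bigr).
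$$
This field is continuous, divergence-free and Lipschitz in $x$. It agrees with $\bb$ near the boundary of $U_t=\Psi_t(\{w>3\})$, which is made of characteristics. Its flow therefore maps $U_0$ onto $U_t$, preserving $\Leb d$. We replace $\bb$ by $\bb'$ in $U_t$. The new field has compact support and still satisfies (a), (b), (c).

\smallskip\noindent\emph{Step 5: proof of {\rm(d)}.} The bound on $u$ follows from (b). For fixed $w\in K$ the map $\Xi$ is $C^1$ in $(t,y)$, with $\partial_t\Xi+D_y\Xi\,v=\bb(t,\Xi)$. Given $\varphi\in C^1_c(\R^d)$, apply \eqref{eq:test} to $\zeta(t,y)=\varphi(\Xi_t(y,w))$ and integrate with respect to $\lambda$: this is the weak form of \eqref{eq:CE} for $u$. In particular $\uno_{E_t}$ is a solution. By (c) so is $\uno_{E_t^c}$, and adding the two we get $\dive\bb=0$.
\end{proof}

\subsection{A chain of oscillating masses}

Let $N_0=1$, $N_1=2$, and for $n\geq2$ choose a multiple $N_n\geq2N_{n-1}$ of $N_{n-1}$ so large that
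\begin{equation}\label{eq:Phi}
\Phi(r)\geq16^nr\qquad\text{for all }r\geq N_n .
\end{equation}
Set $D_n=\{0,1/N_n,2/N_n,\dots,1\}$, $\II_n=D_n\setminus D_{n-1}$ and $\II=\bigcup_{n\geq1}\II_n$, a dense subset of $(0,1)$. To $i\in\II_n$ we assign a mass, a period and a length:
$$
m_i=\frac{2^{-n}}{N_n},\qquad P_i=\frac{8^{-n}}{N_n},\qquad\ell_i=\frac{P_i}n .
$$
Then $\sum_im_i\leq1$ and $\ell=\sum_i\ell_i<\infty$. With $a_i=\sum_{j<i}\ell_j$, the closed intervals $J_i=[a_i,a_i+\ell_i]\subset[0,\ell]$ are pairwise disjoint and ordered as their indices. The complement $\mathcal C$ of their interiors in $[0,\ell]$ is compact and negligible.

Fix a smooth $1$-periodic $\beta:\R\to[0,1]$, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\frac34]$. Define
$$
p_i(t)=a_i+\ell_i\beta(t/P_i),\qquad\mu_t=\sum_{i\in\II}m_i\delta_{p_i(t)} .
$$
The union $S$ of $[0,1]\times\mathcal C$ and of the graphs of the $p_i$ is compact. We put $v=0$ on $[0,1]\times\mathcal C$ and $v(t,p_i(t))=\dot p_i(t)$. This is a well defined continuous function on $S$, because $\dot p_i=0$ when $p_i\in\partial J_i$, and $|\dot p_i|\leq\|\beta'\|_\infty/n$ for $i\in\II_n$. We regard $\R$ as a coordinate axis of $\R^k$ and extend $v$ to an element of $C_c([0,1]\times\R^k;\R^k)$. The $p_i$ are disjoint characteristics of $v$, and $\mu_t$ is a solution for $v$.

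\begin{lemma}\label{lem:nu}
There is a solution $\nu_t\not\equiv0$ for $v$ with $|\nu_t|\leq5\mu_t$ and $\nu_0=\nu_1=0$.
\end{lemma}

\begin{proof}
Define the time changes
$$
\tau_i^-(t)=4\int_0^t\uno_{[0,\frac14]+\mathbb Z}(t'/P_i)\,dt',\qquad\tau_i^+(t)=4\int_0^t\uno_{[\frac12,\frac34]+\mathbb Z}(t'/P_i)\,dt'.
$$
They are nondecreasing and $4$-Lipschitz, and they fix all multiples of $P_i$, including $0$ and $1$. So $|\tau_i^\pm(t)-t|\leq P_i$. Moreover $\tau_i^-$ is locally constant on $\{p_i>a_i\}$, and $\tau_i^+$ is locally constant on $\{p_i<a_i+\ell_i\}$.

We construct functions $H_i^\pm(t)$, which will be the values of the distribution function of $\nu_t$ on the two sides of $p_i(t)$. By induction on $n$, we require that for $i\in D_n$ they are $4^n$-Lipschitz, vanish at $t=0$ and $t=1$, and satisfy
\begin{equation}\label{eq:disc}
\|H_{i'}^--H_i^+\|_\infty\leq2^{-n}/N_n\qquad\text{for consecutive $i<i'$ in $D_n$.}
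\end{equation}
For $n=1$ we take $H^+_{1/2}=\tau^+_{1/2}(1-\tau^+_{1/2})$ and all the other functions equal to $0$. Given consecutive $i<i'$ in $D_n$, let $j_1<\dots<j_\kappa$ be the points of $\II_{n+1}$ between them, so that $\kappa\geq N_{n+1}/(2N_n)$. Set
$$
G_l=H_i^++\frac l\kappa(H_{i'}^--H_i^+)\quad(0\leq l\leq\kappa),\qquad
H_{j_l}^-=G_{l-1}\circ\tau_{j_l}^-,\qquad H_{j_l}^+=G_l\circ\tau_{j_l}^+ .
$$
The $G_l$ are $4^n$-Lipschitz. For $j\in\II_{n+1}$, composition with $\tau_j^\pm$ changes them by at most $4^nP_j=m_j/4$. This gives \eqref{eq:disc} for $n+1$, and the other requirements are clear. It also shows that $\phi_j=H_j^+-H_j^-$ satisfies
$$
|\phi_j|\leq\frac{2^{-n}}{\kappa N_n}+\frac{m_j}2\leq5m_j .
$$
The bound $|\phi_j|\leq5m_j$ holds for $j=1/2$ as well, and $\phi_{1/2}\not\equiv0$.

Let $\nu_t=\sum_{i\in\II}\phi_i(t)\delta_{p_i(t)}$. The differences in \eqref{eq:disc} add up to at most $2^{-n}$. Telescoping over $D_n$ and letting $n\to\infty$, we find $H_i^-=\sum_{j<i}\phi_j$ and $\sum_j\phi_j=0$. So $s\mapsto\nu_t((-\infty,s])$ vanishes outside $[0,\ell]$, and on $J_i$ it equals $H_i^-(t)$ to the left of $p_i(t)$ and $H_i^+(t)$ to the right. As $\mathcal C$ is negligible, for $\zeta\in C^1(\R)$ integration by parts gives
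$$
\int\zeta\,d\nu_t=\sum_{i\in\II}\Bigl[H_i^-\bigl(\zeta(a_i)-\zeta(p_i)\bigr)+H_i^+\bigl(\zeta(p_i)-\zeta(a_i+\ell_i)\bigr)\Bigr].
$$
Now $H_i^-$ is locally constant where $p_i\neq a_i$, and $H_i^+$ is locally constant where $p_i\neq a_i+\ell_i$. Hence the $i$-th term is a Lipschitz function of $t$ with derivative $\phi_i\zeta'(p_i)\dot p_i$ a.e. Integrating in time and summing over $i$, we conclude that $\nu_t$ is a solution for $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}, first part]
Apply Proposition~\ref{prop:lift} to $v$ and $\mu_t$; the letters (a)--(d) refer to its statement. The curves $\Xi_t(p_i(t),w)$, with $i\in\II$ and $w\in K$, and the curves in (c) are pairwise disjoint characteristics. By (b) their initial points form a Borel set of full measure. By (b) and (c) they define a measure-preserving RLF $\XX$. This proves (i).

Let $u$ be obtained from Lemma~\ref{lem:nu} through (d). It is nonzero, since $\Xi_t$ is injective. Take a nonnegative $\bar\rho\in C^\infty_c(\R^d)$ equal to $5$ on a ball containing the supports of all $\bb_t$ and $u_t$. Then $\bar\rho$ and $\bar\rho+u_t$ are solutions as in (iii).

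Let $\YY$ be as in (ii). By (b) and (c), we only have to consider the points $x\in F$ of the form $\Xi_{t_0}(p_i(t_0),w)$. Fix $i$ and let $F_i$ be the set of the corresponding $w\in K$. By (a), $\YY(t,x)=\Xi_t(\xi_w(t),w)$, where $\xi_w$ is a characteristic of $v$ with $\xi_w(t_0)=p_i(t_0)$. We must show that $\xi_w=p_i$ for $\lambda$-a.e.\ $w\in F_i$.

By (b), for a.e.\ $t$ the image of $m_i\lambda\res F_i$ under $w\mapsto(\xi_w(t),w)$ is at most $(\rho_t\circ\Xi_t)\,\mu_t\otimes\lambda$. Hence, for a.e.\ $(t,w)$, there is an index $j=j(t,w)$ with
$$
\xi_w(t)=p_j(t),\qquad\rho_t\bigl(\Xi_t(p_j(t),w)\bigr)\geq m_i/m_j .
$$
The measures $\Leb d\res E_t$ are supported in a fixed compact set, so
\begin{equation}\label{eq:cost}
\int_{F_i}\int_{t_1}^{t_2}m_{j(t,w)}\Phi\Bigl(\frac{m_i}{m_{j(t,w)}}\Bigr)\,dt\,d\lambda(w)\leq\int_{t_1}^{t_2}\int_{E_t}\Phi(\rho_t)\,dx\,dt<\infty .
\end{equation}

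Fix $w$ such that $j(t,w)$ is defined for a.e.\ $t$, and suppose that $\xi_w\neq p_i$. By continuity $\xi_w$ stays in $[0,\ell]$ and $j(\cdot,w)$ is not essentially constant. So $\xi_w$ crosses all the intervals $J_j$ with $j$ in some nonempty open subinterval of $(0,1)$. For large $n$, at least $cN_n$ of these indices belong to $\II_n$, with $c>0$ independent of $n$. At a.e.\ time spent in $J_j$ the speed of $\xi_w$ is at most $\|\beta'\|_\infty\ell_j/P_j$, whence
$$
\Leb1(\{t:\ j(t,w)=j\})\geq P_j/\|\beta'\|_\infty .
$$
If $j\in\II_n$ and $2^nm_i\geq1$, then $m_i/m_j\geq N_n$, and \eqref{eq:Phi} gives $m_j\Phi(m_i/m_j)\geq16^nm_i$. So the inner integral in \eqref{eq:cost} is at least $c\,2^nm_i/\|\beta'\|_\infty$ for all large $n$, that is, it is infinite. This can happen only for a $\lambda$-negligible set of $w$, and (ii) is proved.
\end{proof}

\subsection{Removing the bound on the compression}

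We now replace each mass of $\II_n$ by a continuum of points described by $n$ independent labels. To pass to a lighter neighbour, a particle has to keep its labels and draw a new one, which no nonsingular selection can do.

Let $Z$ be the compact space of sequences $z=(z_n)_{n\geq1}$ with $z_n=(z_{n,l})_l\in\{0,1\}^\N$. Let $\pi$ be the probability making all digits $z_{n,l}$ independent and uniform, and write $z^n=(z_1,\dots,z_n)$. For $s\in[0,\ell]$ put $n(s)=n$ if $s\in J_i$ with $i\in\II_n$, and $n(s)=\infty$ if $s$ belongs to no $J_i$. The sets $O_n=\{s:n(s)\geq n\}$ are relatively open, so there are $\theta_n\in C^1([0,\ell])$ with $\{\theta_n\neq0\}=O_n$.

We call a function on $[0,\ell]\times Z$ \emph{adapted} if, for each $s$, it depends only on the labels $z_n$ with $n\leq n(s)$. The countable family $\mathcal F$ made of the functions $s$ and $\theta_n(s)z_{n,l}$ consists of adapted functions, and their values determine $s$ and these labels. The next lemma is proved by the category method of the classical embedding theorems of dimension theory.

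\begin{lemma}\label{lem:emb}
There is a continuous adapted map $\Theta:[0,\ell]\times Z\to\R^2$, with continuous derivative $\partial_s\Theta$, with the following property. If $(t,s),(t,s')\in S$ and $\Theta(s,z)=\Theta(s',z')$, then $s=s'$ and $z_n=z_n'$ for all $n\leq n(s)$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the compact set of pairs $(s,s')$ such that $(t,s),(t,s')\in S$ for some $t$. It is $\Leb2$-negligible, being covered by $\mathcal C\times\R$, $\R\times\mathcal C$ and the countably many smooth curves $(p_i,p_j)$. Let $\mathcal B$ be the Banach space of continuous adapted maps with continuous $\partial_s\Theta$, with norm $\|\Theta\|_\infty+\|\partial_s\Theta\|_\infty$. For $f\in\mathcal F$ and rational $\delta>0$, let $\mathcal U_{f,\delta}$ consist of the $\Theta\in\mathcal B$ such that $\Theta(s,z)\neq\Theta(s',z')$ whenever
\begin{equation}\label{eq:sep}
(s,s')\in\Delta,\qquad|f(s,z)-f(s',z')|\geq\delta .
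\end{equation}
This set is open by compactness. By Baire's theorem it suffices to prove that it is dense.

The maps depending on finitely many digits are dense in $\mathcal B$, as one sees by setting the remaining digits equal to $0$. Let $\Theta$ be such a map and $e\in\R^2$. If $\Theta+ef\notin\mathcal U_{f,\delta}$, then
$$
e=-\frac{\Theta(s,z)-\Theta(s',z')}{f(s,z)-f(s',z')}
$$
for some $(s,z)$, $(s',z')$ satisfying \eqref{eq:sep}. So $e$ belongs to a finite union of Lipschitz images of subsets of $\Delta$, which is $\Leb2$-negligible. Hence $\Theta+ef\in\mathcal U_{f,\delta}$ for arbitrarily small $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}, last assertion]
Since $k\geq2$, we may regard $\R^2$ as a subspace of $\R^k$. Let $\hat S$ be the compact image of $S\times Z$ under $(t,s,z)\mapsto(t,\Theta(s,z))$. The function $\partial_s\Theta$ is adapted, because the $J_i$ are nondegenerate intervals. By Lemma~\ref{lem:emb}, the functions of $\mathcal F$ and the map $v(t,s)\partial_s\Theta(s,z)$ are then constant on the fibers of this quotient map, so they induce continuous functions on $\hat S$. We extend the last one to $\hat v\in C_c([0,1]\times\R^k;\R^k)$.

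The curves $\hat p_{i,z}(t)=\Theta(p_i(t),z)$ are characteristics of $\hat v$. For $i\in\II_n$ they depend only on $(i,z^n)$, and different values of these parameters give disjoint curves. Testing \eqref{eq:test} with $\varphi(\Theta(\cdot,z))$ and integrating in $z$, we see that
$$
\hat\mu_t=\Theta_\#(\mu_t\otimes\pi),\qquad\hat\nu_t=\Theta_\#(\nu_t\otimes\pi)
$$
are solutions for $\hat v$. We have $|\hat\nu_t|\leq5\hat\mu_t$ and $\hat\nu_0=\hat\nu_1=0$. Also $\hat\nu_t\not\equiv0$, since the function $s$ carries it to $\nu_t$. We apply Proposition~\ref{prop:lift} to $\hat v$ and $\hat\mu_t$, and obtain (i) and (iii) as before.

Let $\YY$ be any nonsingular selection. Fix $i\in\II_n$, and let $F_i$ be the set of parameters $\omega=(z^n,w)$ with $\Xi_{t_0}(\hat p_{i,z}(t_0),w)\in F$, endowed with the measure induced by $\pi\otimes\lambda$. By (a) the corresponding curves of $\YY$ are $\Xi_t(\xi_\omega(t),w)$, and again it suffices to prove that $\xi_\omega=\hat p_{i,z}$ for a.e.\ $\omega\in F_i$. By (b), for a.e.\ $t$ the law of $(\xi_\omega(t),w)$ is absolutely continuous with respect to $\hat\mu_t\otimes\lambda$. In particular, for a.e.\ $(t,\omega)$,
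\begin{equation}\label{eq:on}
\xi_\omega(t)=\hat p_{j,y}(t)\qquad\text{for some }j\in\II,\ y\in Z.
\end{equation}

Let $F_{i,t}$ be the Borel set of those $\omega\in F_i$ for which \eqref{eq:on} holds with $j\in\bigcup_{m>n}\II_m$ and $y^n=z^n$. The map $\omega\mapsto(\xi_\omega(t),w)$ is injective on $F_{i,t}$, so the image of $F_{i,t}$ is Borel. For each such $j$ and each value of $(y^n,w)$, this image contains $(\hat p_{j,y}(t),w)$ for at most one value of $y_{n+1}$. The law of $y_{n+1}$ has no atoms, so the image is $\hat\mu_t\otimes\lambda$-negligible by Fubini's theorem. Hence $F_{i,t}$ is negligible for a.e.\ $t$.

Thus a.e.\ $\omega\in F_i$ satisfies \eqref{eq:on} and $\omega\notin F_{i,t}$ for a.e.\ $t$. Fix such an $\omega$. By continuity the graph of $\xi_\omega$ lies in $\hat S$, and the functions of $\mathcal F$ are continuous along it. In particular we have a continuous function $s(t)$. The set $O=J_i\cup O_{n+1}$ is relatively open in $[0,\ell]$ and contained in $O_n$. Let $\mathcal T$ be the connected component of $t_0$ in $\{t\in[t_1,t_2]:s(t)\in O\}$. On $\mathcal T$ we have $\theta_m(s(t))\neq0$ for $m\leq n$, so the digits of the first $n$ labels of $\xi_\omega(t)$ are continuous, hence constant. Therefore, for a.e.\ $t\in\mathcal T$, \eqref{eq:on} holds with $y^n=z^n$ and $p_j(t)\in O$, and $\omega\notin F_{i,t}$ forces $j=i$. It follows that $\xi_\omega=\hat p_{i,z}$ on the closure of $\mathcal T$, where consequently $s(t)\in J_i\subseteq O$. So $\mathcal T$ is open and closed in $[t_1,t_2]$, and the proof is complete.
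\end{proof}

\begin{remark}[Some open problems]
For $d=2$ the field in Theorem~\ref{thm:ex} depends on $\Phi$, and we do not know whether there is a planar example whose flow is unique among all nonsingular selections. We have not estimated the modulus of continuity of $\bb$, and we leave open whether the examples can be made H\"older continuous.
\end{remark}

\end{document}
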